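\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\calp}{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}}

\begin{document}

\begin{center}
{\LARGE\bf Subvarieties and stable sheaves\\[2mm] on principal toric bundles}
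\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M\to X$ be a principal bundle over a compact complex manifold, with fiber a compact complex torus $T$. Verbitsky proved that if the bundle is Q-positive, then an irreducible subvariety of $M$ is $T$-invariant or contained in a fiber. We determine, for an arbitrary bundle, the possible images and connected stabilizers of subvarieties, which gives a necessary and sufficient condition for this alternative. We also extend the theorem from subvarieties to all coherent sheaves. We then take up Verbitsky's question whether stable bundles on a Q-positive fibration are pullbacks up to a line bundle. The answer is negative in general, and over projective bases we give an exact criterion. For a simple abelian variety $T$ and Chern classes of type $(1,1)$, the answer is always positive precisely when $T$ has Picard number one. It is positive on every simply connected compact homogeneous complex manifold, Q-positive or not.
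\end{abstract}

{\small\tableofcontents}

\section*{Introduction}

Hopf manifolds, Calabi--Eckmann manifolds and compact Lie groups with invariant complex structures provide many non-K\"ahler torus bundles over projective varieties. One would like to know how much of their complex geometry comes from the base. For positive elliptic fibrations, Verbitsky \cite{V-ell} showed that positive-dimensional subvarieties come from the base, and so do stable bundles, up to a twist, when the base has dimension at least two. In \cite{V} he introduced Q-positivity for fibers of any dimension and proved the corresponding statement on subvarieties. He left the case of coherent sheaves open.

We improve the main theorem of \cite{V} in two ways. First, we remove its hypothesis. For any principal toric bundle over any compact complex manifold, we find exactly which pairs occur as the image and the connected stabilizer of a subvariety (Theorem \ref{main}). Second, we strengthen its conclusion. On a Q-positive fibration, every coherent sheaf restricts to a homogeneous vector bundle on all but finitely many fibers, and there is a version of this for arbitrary fibrations (Theorem \ref{sheaves}).

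The second result leads to a criterion for stable sheaves to be twisted pullbacks (Theorem \ref{criterion}). Q-positivity does not imply this property, and we identify the tori for which it does (Theorem \ref{tori}). On the other hand, the property holds on all simply connected compact homogeneous manifolds (Theorem \ref{homog}). These include the even-dimensional simply connected compact Lie groups, with any left-invariant complex structure.

Several tools are borrowed. A Gauss map along the vertical directions was used by Panov, Ustinovskiy and Verbitsky \cite{PUV} for generic moment-angle manifolds, and higher order Gauss maps were used by Abramovich \cite{Ab} for semiabelian varieties. Abasheva and Verbitsky \cite[Section 5.2]{AV} consider subvarieties of toric bundles whose fibers are unions of subtori. Summing the points of a multisection is a classical device (see e.g.\ \cite{CKV}), and the link between torsion and projectivity of toric bundles is treated in \cite{AKV}. Spectral covers and their twisting classes were developed for non-K\"ahler elliptic bundles in \cite{BM, BHT}; see \cite{BB} for a general framework.

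\section{Positivity and periods}

\subsection{Q-positive fibrations}

Throughout, $T=V/\Lambda$ is a compact complex torus, $I$ is the complex structure of $V$, and $\{\lambda_j\}$ is a basis of $\Lambda$. Subtori and quotient tori are complex. Let $\pi:M\to X$ be a {\bf principal toric bundle}, that is, a holomorphic principal $T$-bundle, over a compact connected complex manifold of dimension $n$. We write $M_Y$ for its pullback under a map $Y\to X$, and $F_x$ for the restriction of a sheaf $F$ to the fiber $M_x$. A resolution of an irreducible variety $Y$ is denoted by $\tilde Y$. A property holds at a {\bf general} point if it holds outside a proper analytic subset.

The bundle has a class $[M]\in H^1(X,\calo(T))$; see \cite{Ho}. It is {\bf torsion} if this class has finite order. The sequence $0\to\Lambda\to\calo\otimes V\to\calo(T)\to0$ gives the Chern class
\[
c=\sum_j c_j\otimes\lambda_j\in H^2(X,\Q)\otimes\Lambda ,
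\]
which we also regard as a linear map $c:H_2(X,\R)\to V$. If $X$ is K\"ahler and all $c_j$ have type $(1,1)$, we say that $M$ is {\bf of type $(1,1)$}.

\begin{definition}[\cite{V}]
The bundle is {\bf convex} if $\pi^*\omega$ is exact for a K\"ahler form $\omega$ on $X$. It is {\bf Q-positive} if $M/S\to X$ is convex for every subtorus $S\ne T$.
\end{definition}

By the Leray spectral sequence, the kernel of $\pi^*$ on $H^2(X,\R)$ is spanned by the $c_j$. So convexity means that this span contains a K\"ahler class.

\begin{theorem}[{\cite[Theorem 1.13]{V}}]\label{old}
If $\pi$ is Q-positive, then every irreducible subvariety of $M$ which is not contained in a fiber is $T$-invariant. \qed
\end{theorem}

\begin{definition}
Let $Y\subset X$ be an irreducible subvariety. Its {\bf period torus} $T_Y$ is the smallest subtorus of $T$ whose Lie algebra contains the image of $H_2(\tilde Y,\R)$ under $c$.
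\end{definition}

This does not depend on $\tilde Y$, since a modification of compact manifolds is surjective on homology.

\begin{claim}\label{Qper}
If $\pi$ is Q-positive and $\dim Y>0$, then $T_Y=T$.
\end{claim}

\begin{proof}
The Chern classes of $M/T_Y$ vanish on $\tilde Y$, and a K\"ahler class does not. Hence $M/T_Y$ is not convex.
\end{proof}

\subsection{Subvarieties and coherent sheaves}

Let $\St^0(Z)$ be the identity component of the stabilizer in $T$ of a subvariety $Z\subset M$. The next two theorems assume no positivity, and $X$ need not be K\"ahler.

\begin{theorem}\label{main}
Let $Y\subset X$ be an irreducible subvariety and $S\subset T$ a subtorus. There is an irreducible subvariety $Z\subset M$ with $\pi(Z)=Y$ and $\St^0(Z)=S$ if and only if the bundle $M_{\tilde Y}/S\to\tilde Y$ is torsion.
\end{theorem}

The proof is given in Section \ref{sec:gauss}.

\begin{corollary}\label{dich}
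Every irreducible subvariety $Z\subset M$ is $T_{\pi(Z)}$-invariant. Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] Every irreducible subvariety of $M$ is $T$-invariant or lies in a fiber.
\item[(ii)] None of the bundles $M_{\tilde Y}/S$ with $\dim Y>0$ and $S\neq T$ is torsion.
\end{itemize}
If $X$ is projective, it suffices to check (ii) for curves $Y$.
\end{corollary}

\begin{proof}
If $M_{\tilde Y}/S$ is torsion, its rational Chern class is zero, so $T_Y\subset S$. The first two assertions now follow from Theorem \ref{main}. For the last, take $\tilde Y$ projective and restrict to a curve not contained in the exceptional set.
\end{proof}

Together with Claim \ref{Qper}, this contains Theorem \ref{old}. Condition (ii) is strictly weaker than Q-positivity. For example, it holds for a topologically trivial, non-torsion bundle with simple fiber over a curve.

A coherent sheaf on $T$ which is isomorphic to all its translates is locally free. It is called a {\bf homogeneous bundle}; we allow it to be zero.

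\begin{theorem}\label{sheaves}
Let $F$ be a coherent sheaf on $M$ and $Y\subset X$ an irreducible subvariety. For general $y\in Y$, we have $t^*F_y\cong F_y$ for all $t\in T_Y$.
\end{theorem}

The proof is given in Subsection \ref{sec:FM}.

\begin{corollary}\label{fin}
Let $e\ge0$, and suppose that $T_Y=T$ whenever $\dim Y>e$. Then $F_x$ is a homogeneous bundle for all $x$ outside an analytic subset of dimension at most $e$. In particular, if $\pi$ is Q-positive, then $F_x$ is a homogeneous bundle for all but finitely many $x$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sheaves} to $X$, then to the components of the excluded subset, and so on.
\end{proof}

Theorem \ref{old} is the case $F=\calo_Z$ of the last assertion.

\subsection{Stable sheaves}

A sheaf on $M$ is a {\bf twisted pullback} if it has the form $\pi^*E\otimes L$, with $E$ coherent on $X$ and $L$ a line bundle on $M$. It is {\bf simple} if its only endomorphisms are scalars. Stability means slope stability for a Gauduchon metric, and stable sheaves are simple. A torsion-free sheaf is {\bf filtrable} if it has a filtration with torsion-free quotients of rank one.

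Verbitsky \cite[Remark 1.15]{V} raised the question whether, on a Q-positive fibration, all stable bundles are twisted pullbacks. As in the elliptic case, one assumes $n\ge2$. We show that this is governed by line bundles on generically finite covers. Put $\hat T=\Pic^0(T)$. Since translations act trivially on $\hat T$, we have $\Pic^0(M_x)=\hat T$ canonically.

\begin{definition}
Let $p:Y\to X$ be a holomorphic map from a compact connected complex manifold. If a line bundle $L$ on $M_Y$ is topologically trivial on the fibers, its {\bf spectral map} is the holomorphic map $Y\to\hat T$, $y\mapsto L_y$. The group of all spectral maps is denoted by $\Sp(Y)$.
\end{definition}

\begin{theorem}\label{criterion}
Assume that $T_X=T$ and that $T_D=T$ for every prime divisor $D\subset X$; this holds if $\pi$ is Q-positive and $n\geq2$. Fix any Gauduchon metric on $M$, and consider the following conditions.
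\begin{itemize}
\item[(a)] For every surjective, generically finite $p:Y\to X$, the group $\Sp(Y)$ consists exactly of the constant maps.
\item[(b)] Every simple reflexive sheaf on $M$ is a twisted pullback.
\item[(c)] Every stable reflexive sheaf on $M$ is a twisted pullback.
\item[(d)] Every torsion-free coherent sheaf on $M$ is filtrable.
\end{itemize}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $X$ is projective, all four conditions are equivalent, and they force $M$ to be of type $(1,1)$.
\end{theorem}

The proof is given in Subsection \ref{sec:crit}. Over a projective base, it reduces the question to bundles of type $(1,1)$. For these, the answer depends on the fiber. Call an abelian variety {\bf isotypic} if it is isogenous to $B^m$ with $B$ simple and $m\geq1$.

\begin{theorem}\label{tori}
Let $T$ be a compact complex torus.
\begin{itemize}
\item[(i)] Suppose that every isotypic abelian quotient of $T$ has Picard number one. Then (a)--(d) hold for every Q-positive $T$-bundle of type $(1,1)$ with $n\ge2$.
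\item[(ii)] Suppose that $T$ has an isotypic abelian quotient of larger Picard number, and that $T$ is the fiber of some Q-positive bundle with a projective base of positive dimension. Then there is a Q-positive $T$-bundle of type $(1,1)$ over a projective surface which carries, for every Gauduchon metric, a stable vector bundle that is not a twisted pullback.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:tori}. Part (i) covers elliptic curves, simple non-algebraic tori, and abelian varieties of Picard number one. Part (ii) covers all other simple abelian varieties, since every simple torus is the fiber of a Q-positive bundle over $\C P^2$ (Subsection \ref{sec:CE}).

\begin{theorem}\label{homog}
Let $M$ be a simply connected compact homogeneous complex manifold, and $\pi:M\to X$ its Tits fibration.
\begin{itemize}
\item[(i)] Every simple reflexive sheaf on $M$ is a twisted pullback, and every torsion-free coherent sheaf on $M$ is filtrable.
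\item[(ii)] The conclusion of Theorem \ref{old} holds if and only if $\pi$ is Q-positive.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:homog}.

\begin{remark}
One case of Verbitsky's question is not decided here, that of a non-projective K\"ahler base. Our proof that (a) is necessary uses projectivity, in particular through Gabber's theorem on the Brauer group.
\end{remark}

\section{Line bundles on toric fibrations}

\subsection{Constraints on spectral maps}

Let $\calp$ be the normalized Poincar\'e bundle on $T\times\hat T$, and let $t_j$ be the real coordinates on $V$ dual to $\lambda_j$. The bundle $\calp$ has a metric with invariant Chern form $\sum_j a_{\lambda_j}\wedge dt_j$. Here $v\mapsto a_v$ is an isomorphism from $V$ to the space of invariant real 1-forms on $\hat T$, and it takes $\Lambda$ onto $H^1(\hat T,\Z)$. Since the Chern form has type $(1,1)$, the form $a_v+\sqrt{-1}\,a_{Iv}$ is holomorphic. In particular, $a_v\wedge a_{Iv}$ is a semipositive $(1,1)$-form.

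\begin{remark}\label{kernel}
For a holomorphic map $f$ from a compact manifold to $\hat T$, the space $\{v: f^*a_v=0\}$ is the Lie algebra of a subtorus of $T$. Indeed, it is $I$-invariant. It is also rational: if $f^*a_v$ is exact, then it is the differential of a pluriharmonic function, and hence zero.
\end{remark}

Let $p:Y\to X$ and $f:Y\to\hat T$ be holomorphic. A trivialization over $U\subset Y$ gives an equivariant map $t:M_U\to T$ and a line bundle $(t,f)^*\calp$ on $M_U$. By the see-saw principle, any two line bundles with spectral map $f$ are isomorphic locally over $Y$. The isomorphism is unique up to a unit of $\calo_Y$. So $f$ defines a section of $R^1\pi_*\calo^*$. The Leray differential takes this section to a class
\[
\beta(f)\in H^2(Y,\calo^*),
\]
the obstruction to gluing the local bundles. The map $\beta$ is additive, with kernel $\Sp(Y)$. We write the groups $H^i(Y,\calo^*)$ additively.

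\begin{lemma}\label{const}
Let $X$ be K\"ahler. If $M$ is of type $(1,1)$, then $\Sp(X)$ contains all constants. If $\Sp(X)$ contains all constants of finite order, then $M$ is of type $(1,1)$.
\end{lemma}

\begin{proof}
A point $\xi\in\hat T$ is the flat bundle with monodromy $e^{2\pi\sqrt{-1}\ell}$ for some $\ell\in\Hom(\Lambda,\R)$. Lifts to $V$ of the transition functions of $M$ give isomorphisms between the local flat bundles. The coboundary of these lifts represents $c$. Hence, up to sign, $\beta(\xi)$ is the image of $\ell(c)^{0,2}\in H^2(X,\calo)$ under the exponential map. This proves the first assertion. If $\beta(\xi)=0$ for all rational $\ell$, then the $\Q$-vector space formed by these classes $\ell(c)^{0,2}$ lies in the image of the finitely generated group $H^2(X,\Z)$. It is therefore zero.
\end{proof}

\begin{lemma}\label{relation}
Every $f\in\Sp(Y)$ satisfies
\begin{equation}\label{rel}
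\sum_j p^*c_j\cup f^*a_{\lambda_j}=0\quad\text{in } H^3(Y,\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ have spectral map $f$. Local isomorphisms $L\cong(t,f)^*\calp$ give local metrics on $L$ which are flat along the fibers. The ratio of two such metrics is a function on the base. Gluing them with a partition of unity on $Y$, we get a metric whose Chern form $\eta$ is locally $\sum f^*a_{\lambda_j}\wedge dt_j$ plus a form from the base.

Let $\sum\theta_j\lambda_j$ be a connection form on $M_Y$. The forms $\theta_j-dt_j$ come from the base, so
\[
\eta=\sum_j f^*a_{\lambda_j}\wedge\theta_j+\eta_0
\]
for a global 2-form $\eta_0$ on $Y$. The forms $d\theta_j$ descend to $Y$ and represent $p^*c_j$, up to a common sign. Now $d\eta=0$ gives $\sum f^*a_{\lambda_j}\wedge d\theta_j=d\eta_0$.
\end{proof}

\subsection{Bundles of Calabi--Eckmann type}\label{sec:CE}

Put $\mathbb T=\Lambda\otimes\C^*=(\Lambda\otimes\C)/\Lambda$, and let $V'$ be the kernel of $\Lambda\otimes\C\to V$, so that $T=\mathbb T/V'$. An element $\mathcal L=\sum L_i\otimes\mu_i$ of $\Pic(X)\otimes\Lambda$ defines a principal $\mathbb T$-bundle $\tilde M$. The quotient $M(\mathcal L)=\tilde M/V'$ is a principal $T$-bundle with Chern class $\sum c_1(L_i)\otimes\mu_i$; compare \cite[Section 2.3]{V}. For example, if $T$ is simple, $L$ is ample and $\mu\neq0$, then $M(L\otimes\mu)$ is Q-positive.

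\begin{lemma}\label{construct}
Let $M=M(\mathcal L)$, and let $p:Y\to X$ and $f:Y\to\hat T$ be holomorphic. If $\sum_i p^*L_i\cup f^*a_{\mu_i}=0$ in $H^2(Y,\calo^*)$, then $f\in\Sp(Y)$.
\end{lemma}

The cup product here is $H^1(\calo^*)\times H^1(\Z)\to H^2(\calo^*)$.

\begin{proof}
We may assume $Y=X$. For a linear functional $w$ on $V'$, the local functions on $\mathbb T$ satisfying
\begin{equation}\label{aut}
s(z+v')=e^{2\pi\sqrt{-1}\,w(v')}s(z),\qquad v'\in V',
\end{equation}
are the sections of a line bundle on $T$. This identifies $\hat T$ with $(V')^*/\Lambda^*$, where $\Lambda^*=\Hom(\Lambda,\Z)$ is the character group of $\mathbb T$. The resulting isomorphism $H^1(\hat T,\Z)\cong\Lambda$ is, up to sign, the one given by $a$.

Choose local lifts $f_\alpha:U_\alpha\to(V')^*$ of $f$, and put $\chi_{\alpha\beta}=f_\alpha-f_\beta\in\Lambda^*$. Choose equivariant maps $t_\alpha:\tilde M|_{U_\alpha}\to\mathbb T$, and write $t_\alpha=g_{\alpha\beta}t_\beta$. Formula \eqref{aut}, applied on $\tilde M$ with $w=f_\alpha$, defines a line bundle $L_\alpha$ on $M_{U_\alpha}$ with spectral map $f$. Multiplication by $\chi_{\alpha\beta}(t_\beta)$ is an isomorphism $L_\beta\to L_\alpha$. The obstruction to gluing is the cocycle
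\[
\chi_{\alpha\beta}(t_\beta)\,\chi_{\beta\gamma}(t_\gamma)\,\chi_{\alpha\gamma}(t_\gamma)^{-1}=\chi_{\alpha\beta}(g_{\beta\gamma}).
\]
Up to sign, it represents the cup product in the statement.
\end{proof}

\section{Homogeneous manifolds}\label{sec:homog}

This section and the next apply Theorems \ref{main} and \ref{criterion}, whose proofs do not depend on them.

\subsection{The simply connected case}

We prove Theorem \ref{homog}. By the Borel--Remmert--Tits theorem \cite[Theorem 2.1]{V}, $\pi$ is a principal toric bundle over a flag variety $X=G/P$, with $G$ semisimple. Since $\pi_1(M)=0$, the homotopy sequence shows that $c:H_2(X,\R)\to V$ is onto. Thus the $c_j$ are linearly independent, and $T_X=T$.

Let $H$ be the second real cohomology of the full flag variety of $G$. The cohomology of $X$ embeds into that of the full flag variety. By Borel's theorem \cite{Bo}, the latter is the quotient of $\Sym H$ by the ideal generated by the Weyl group invariants of positive degree. The quadratic invariants have a basis $q_1,\dots,q_s$, with one element for each simple factor of $G$. These quadrics involve disjoint sets of variables, so they form a regular sequence. Consequently,
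\begin{equation}\label{syz}
\sum_i h_iq_i=0\ \text{ in }\Sym^3H,\ \ h_i\in H\quad\Longrightarrow\quad h_1=\dots=h_s=0.
\end{equation}

\step1 We show that $T_D=T$ for a prime divisor $D$. Suppose that nonzero classes $h,h'\in H^2(X,\R)$ vanish on $\tilde D$. Their cup products with $[D]\ne0$ vanish. So in $\Sym^2H$ we have $h[D]=\sum x_iq_i$ and $h'[D]=\sum x'_iq_i$, with some $x_i\neq0$. Then $\sum(x_ih'-x_i'h)q_i=0$, and \eqref{syz} shows that $h'$ is proportional to $h$. Hence the image of $H_2(\tilde D,\R)$ has codimension at most one in $H_2(X,\R)$. Its image in $V$ has real codimension at most one, so it lies in no proper complex subspace.

\step2 We verify condition (a) of Theorem \ref{criterion}. Since $H^{2,0}(X)=0$, all constants are spectral maps by Lemma \ref{const}. Let $p:Y\to X$ be surjective and generically finite, let $f\in\Sp(Y)$, and put
\[
b(v,w)=p_*f^*(a_v\wedge a_w)\in H^2(X,\R).
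\]
Multiply \eqref{rel} by $f^*a_w$ and apply $p_*$. The result is $\sum_j c_j\cup b(\lambda_j,w)=0$. Hence there are real linear functionals $u_i$ on $V$ such that
\begin{equation}\label{quad}
\sum_j c_j\cdot b(\lambda_j,w)=\sum_i u_i(w)\,q_i\quad\text{in }\Sym^2H.
\end{equation}
Put $w=\lambda_l$, multiply by $c_l$ and sum over $l$. The left side becomes zero, because $b$ is skew-symmetric. By \eqref{syz}, $\sum_l u_i(\lambda_l)c_l=0$ for each $i$. As the $c_l$ are independent, all $u_i$ vanish.

The left side of \eqref{quad} is therefore the zero polynomial on $H_2(X,\R)$. In other words, $\langle b(c(\gamma),w),\gamma\rangle=0$ for all $\gamma$ and $w$. Take $\gamma$ Poincar\'e dual to $\omega^{n-1}$, with $\omega$ K\"ahler, and put $v=c(\gamma)$ and $w=Iv$. Then
\[
\int_Y p^*\omega^{n-1}\wedge f^*(a_v\wedge a_{Iv})=0,
\]
which forces $f^*a_v=0$. By the hard Lefschetz theorem, these classes $\gamma$ fill an open subset of $H_2(X,\R)$. So the vectors $v$ span $V$, and $f$ is constant. Part (i) now follows from Theorem \ref{criterion}.

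\step3 One implication of (ii) is Theorem \ref{old}. For the other, suppose that $M/S$ is not convex for some $S\ne T$. Its Chern classes span a rational subspace disjoint from the K\"ahler cone. That cone is defined by positivity on the finitely many Schubert curves. By linear programming duality over $\Q$, the Chern classes of $M/S$ vanish on a nonzero sum $\gamma$ of Schubert curves with non-negative integer coefficients.

Translates of these curves through one point form a stable map of genus zero and class $\gamma$. Every such map to $G/P$ can be smoothed \cite{FP}, so $\gamma$ is represented by a map $\C P^1\to X$. Let $Y$ be its image. The bundle $M_{\tilde Y}/S$ over $\tilde Y=\C P^1$ has zero Chern class. It is trivial, because $H^1(\C P^1,\calo)=0$. By Corollary \ref{dich}, the conclusion of Theorem \ref{old} fails. \qed

\subsection{A Lie group with infinite fundamental group}

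Simple connectivity cannot be replaced by Q-positivity in Theorem \ref{homog}(i), even for Lie groups with $n\ge 2$.

\begin{proposition}
The group $SU(2)^2\times U(1)^2$ has a left-invariant complex structure which is a Q-positive bundle over $\C P^1\times\C P^1$ and violates each of the conditions (a)--(d).
\end{proposition}

\begin{proof}
Let $T$ be a simple abelian surface with Picard number at least two. Choose symmetric very ample bundles $N_1,N_2$ on $\hat T$ whose classes $\nu_1,\nu_2$ are not proportional. A nonzero rational $(1,1)$-class on $\hat T$ is nondegenerate, so multiplication by it is an isomorphism $H^1\to H^3$. Hence there are linearly independent $\mu_1,\mu_2\in\Lambda$ with $\nu_1a_{\mu_1}+\nu_2a_{\mu_2}=0$.

The class $\delta=\sum N_i\cup a_{\mu_i}$ maps to zero in $H^3(\hat T,\Z)$. So it comes from $H^2(\hat T,\calo)$, on which $-1$ acts trivially. But $(-1)^*\delta=-\delta$, since the $N_i$ are symmetric. Thus $2\delta=0$.

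Take general pencils in $|N_1|$ and $|N_2|$, and let $\sigma:Y\to\hat T$ be the blow-up of their base points. The pencils define a surjective, generically finite map $p:Y\to\C P^1\times\C P^1$. It pulls $\calo(1,0)$ and $\calo(0,1)$ back to the bundles $\sigma^*N_i(-E_i)$, with $E_i$ exceptional. We have $\calo(E_i)\cup\sigma^*a_{\mu_i}=0$, because the first factor vanishes on $Y\setminus E_i$ and the second vanishes near $E_i$. By Lemma \ref{construct}, the non-constant map $2\sigma$ lies in $\Sp(Y)$ for the bundle
\[
M=M\big(\calo(1,0)\otimes\mu_1+\calo(0,1)\otimes\mu_2\big).
\]
Now replace $\Lambda$ by a sublattice of finite index which has $\mu_1,\mu_2$ as part of a basis. This replaces $M$ by a finite covering, and the pullback of our line bundle still has a non-constant spectral map. The new manifold is $((\C^2\setminus0)^2\times(\C^*)^2)/V'$, on which $SU(2)^2\times U(1)^2$ acts holomorphically and simply transitively. It is convex with simple fiber, hence Q-positive. Since (a) fails, so do (b)--(d).
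\end{proof}

\section{The role of the fiber}\label{sec:tori}

\subsection{Picard number one}

We prove Theorem \ref{tori}(i). The span of the $c_j$ is a rational subspace of $H^{1,1}(X)$ containing a K\"ahler class. So $X$ has a rational K\"ahler class $\omega$ and is projective. By Lemma \ref{const} and Theorem \ref{criterion}, it suffices to show that every $f\in\Sp(Y)$ is constant, for $p:Y\to X$ surjective and generically finite.

Suppose that $f$ is not constant. Let $S\neq T$ be the subtorus given by Remark \ref{kernel}, and put $A=T/S$. For $h$ in the real N\'eron--Severi space of $X$, set
\[
\Psi_h(v,w)=\int_Y p^*(h\,\omega^{n-2})\wedge f^*(a_v\wedge a_w).
\]
This is an $I$-invariant alternating form on $\Lie A$. It is rational when $h$ is rational, and positive when $h$ is K\"ahler. So $A$ is an abelian variety. Up to isogeny, write $A=A_1\times A_2$, where $A_1\ne0$ is isotypic and shares no simple factor with $A_2$. The two factors are orthogonal for every $\Psi_h$. By hypothesis $A_1$ has Picard number one. Hence $\Psi_h|_{A_1}=\varphi(h)\psi$, where $\psi$ is a polarization and $\varphi$ is a linear functional which is positive on K\"ahler classes.

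Let $\sum c'_j\otimes\lambda'_j$ be the Chern class of the quotient bundle with fiber $A_1$, where $\{\lambda'_j\}$ is a basis of $H_1(A_1,\Q)$. Multiply \eqref{rel} by $p^*\omega^{n-2}\wedge f^*a_w$, with $w\in\Lie A_1$, and integrate. We get $\sum_j\varphi(c_j')\psi(\lambda_j',w)=0$ for all such $w$. Hence $\varphi(c'_j)=0$ for all $j$. This is impossible, because the span of the $c_j'$ contains a K\"ahler class. \qed

\subsection{Counterexamples over the square of a curve}

We prove Theorem \ref{tori}(ii). Let $q:T\to A$ be a quotient isogenous to $B^m$, with $B$ a simple abelian variety, such that $A$ has Picard number greater than one. We take $m$ maximal for this $B$. Then every homomorphism $T\to B$ factors through $A$ up to isogeny. Let $\hat q:\hat A\to\hat T$ be the dual map, and put $\alpha_v=\hat q^*a_v$. The map $v\mapsto\alpha_v$ identifies $H_1(A,\Q)$ with $H^1(\hat A,\Q)$.

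\step1 There are line bundles on $\hat A$ with classes $\psi$ and $\nu$, the first very ample, such that every nontrivial rational combination of $\psi$ and $\nu$ is nondegenerate.

If $m=1$, any $\nu$ not proportional to $\psi$ will do. If $m>1$, take a totally real field $\Q(\varepsilon)$ of degree $m$. Tensor a polarization of $\hat B$ with the symmetric forms $\operatorname{Tr}(xy)$ and $\operatorname{Tr}(\varepsilon xy)$, and pass to suitable multiples.

Let $C\subset\hat A$ be a smooth curve which is a complete intersection of divisors of class $\psi$. Let $N$ be a line bundle of class $\nu$, and consider on $\hat A\times\hat A$ the bundle
\[
\mathcal N=(p_1+p_2)^*N\otimes p_1^*N^{-1}\otimes p_2^*N^{-1},
\]
whose class lies in $H^1\otimes H^1$. Fix a point $o\in C$. Define an endomorphism $u$ of $H^1(\hat A,\Q)$ by
\begin{equation}\label{defu}
c_1(\mathcal N)\cup p_1^*\alpha=p_1^*[o]\cup p_2^*u(\alpha)\quad\text{in }H^3(C\times\hat A,\Q).
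\end{equation}
Regard $\psi$ and $\nu$ as maps $H_1(\hat A,\Q)\to H^1(\hat A,\Q)$. The pairing $\int_C\alpha\wedge\alpha'$ is a nonzero rational multiple of $\psi^{-1}$, so $u$ is a nonzero rational multiple of $\nu\psi^{-1}$. Thus $u$ has no rational eigenvalue. It is a morphism of Hodge structures, and we view it as an element of $\End(A)\otimes\Q$.

\step2 There are $\lambda,\mu\in\Lambda$ such that $u(\alpha_\lambda)=\alpha_\mu$, and such that in every simple quotient $T_1\neq 0$ of $T$ the image of $\mu$ is not a rational multiple of the image of $\lambda$.

By hypothesis, there is a Q-positive $T$-bundle over a projective base. Let $\mu$ be the value of its Chern class on a curve. By Claim \ref{Qper}, $\mu$ has nonzero image in the lattice of every nonzero quotient of $T$.

Let $K$ be the identity component of the common kernel of all homomorphisms from $T$ to simple tori not isogenous to $B$. No simple subquotient of $T/K$ is isogenous to $B$, so $q(K)=A$. We can therefore choose a rational vector $\lambda\in\Lie K$ with $q(\lambda)=u^{-1}q(\mu)$. After scaling both vectors by the same integer, we have $\lambda,\mu\in\Lambda$.

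If $T_1$ is not isogenous to $B$, then $\lambda$ maps to zero and $\mu$ does not. Otherwise $T\to T_1$ has the form $rq$, with $0\ne r\in\Hom(A,T_1)\otimes\Q$. For $x\in\Q$, the image of $\mu-x\lambda$ is $r(1-xu^{-1})q(\mu)$. This is nonzero, because $r(1-xu^{-1})q$ is, up to isogeny, a surjection $T\to T_1$.

\step3 Put $X=C\times C$ and $f(y_1,y_2)=\hat q(y_1+y_2)$. We construct a Q-positive bundle over $X$ with $f\in\Sp(X)$.

Let $H_i=p_i^*\calo(o)$, and let $\tau$ interchange the factors of $X$. We have $f^*a_v=p_1^*\alpha_v+p_2^*\alpha_v$ and $H^2(C,\calo^*)=0$. Therefore
\[
(H_1\otimes H_2)\cup f^*a_\mu-\mathcal N\cup f^*a_\lambda=\delta+\tau^*\delta,
\qquad \delta=H_1\cup p_2^*\alpha_\mu-\mathcal N\cup p_1^*\alpha_\lambda .
\]
The formula for $\delta$ also defines a class on $C\times\hat A$. By \eqref{defu}, its image in the torsion-free group $H^3(C\times\hat A,\Z)$ is zero. So it is the exponential of an element of
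\[
H^2(C\times\hat A,\calo)=\big(H^1(C,\calo)\otimes H^1(\hat A,\calo)\big)\oplus H^2(\hat A,\calo).
\]
The last summand restricts to zero on $X$, and the images of the $\alpha_{\lambda_j}$ span $H^1(\hat A,\calo)$. Hence there are $J_j\in\Pic^0(C)$ such that, on $X$,
\[
\delta=\sum_j p_1^*J_j\cup p_2^*\alpha_{\lambda_j}=\sum_j p_1^*J_j\cup f^*a_{\lambda_j}.
\]
Let $M=M(\mathcal L)$, where
\[
\mathcal L=(H_1\otimes H_2)\otimes\mu-\mathcal N\otimes\lambda-\sum_j(p_1^*J_j\otimes p_2^*J_j)\otimes\lambda_j .
\]
Since $f\circ\tau=f$, Lemma \ref{construct} gives a line bundle $L$ on $M$ with spectral map $f$.

The Chern class of $M$ is $c_1(H_1\otimes H_2)\otimes\mu-c_1(\mathcal N)\otimes\lambda$. By Step 2, for each simple quotient $T_1$ there is a functional on $H_1(T_1,\Q)$ with value $1$ on $\mu$ and $0$ on $\lambda$. So the Chern classes of the $T_1$-bundle span a space containing the ample class $c_1(H_1\otimes H_2)$. Every nonzero torus has a simple quotient, so $M$ is Q-positive.

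\step4 As $f$ is not constant, there is an integer $k\ge2$ which does not divide the homomorphism $f^*:H^1(\hat T,\Z)\to H^1(X,\Z)$. Let $M'$ be the quotient of $M$ by the $k$-torsion subgroup of $T$. It is the principal $T$-bundle of class $k[M]$, so it is Q-positive and of type $(1,1)$. Let $F$ be the direct image of $L$ under the unramified covering $M\to M'$. Then
\[
F_x\cong\bigoplus_{k\xi=f(x)}\xi .
\]
Fix a Gauduchon metric on $M'$ and lift it to $M$. The line bundle $L$ has a Hermitian--Einstein metric, hence so does $F$. Therefore $F$ is a direct sum of stable vector bundles \cite{LT}. If one of them had the form $\pi^*E\otimes L'$, then $L'$ would have a spectral map $g$ with $kg=f$. This contradicts the choice of $k$. \qed

\section{Spectral varieties of coherent sheaves}

We use Grauert's coherence and base change theorems, and Frisch's generic flatness theorem \cite{BS}. We also need two facts about an arbitrary complex torus.

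First, the Fourier--Mukai functor $\Phi$ with kernel $\calp$ is an equivalence between the bounded derived categories of $T$ and $\hat T$ with coherent cohomology. It satisfies $\Phi(t^*F)\cong\Phi(F)\otimes\calp|_{\{-t\}\times\hat T}$ (\cite{Mu}; for non-algebraic tori, \cite[Theorem 2.1]{BBP}).

Second, a homogeneous bundle has the form $\bigoplus_{\xi\in\hat T}\xi\otimes U_\xi$, where each $U_\xi$ is an iterated extension of trivial line bundles \cite{Ma, Mo}. It follows that a nonzero section of a homogeneous bundle has no zeros.

\subsection{Invariance under the period torus}\label{sec:FM}

Let $F$ be a coherent sheaf on $M$, and let $\Pi:M\times\hat T\to X\times\hat T$ be the projection. A trivialization of $M$ over $U\subset X$ gives a pullback $\calp_U$ of $\calp$ to $M_U\times\hat T$. Two such pullbacks are isomorphic locally over $X\times\hat T$. So the supports of the sheaves $R^i\Pi_*(F\otimes\calp_U)$, taken over all $i$, glue to an analytic subset $\Sigma\subset X\times\hat T$. We call it the {\bf spectral variety} of $F$. By generic flatness and base change, for general $x$ we have
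\begin{equation}\label{bc}
H^*(M_x,F_x\otimes\xi)=0\quad\text{for all }\xi\notin\Sigma_x .
\end{equation}

\begin{lemma}\label{det}
Let $W$ be a resolution of an irreducible component of $\Sigma$, with projections $p:W\to X$ and $f:W\to\hat T$. Then $rf\in\Sp(W)$ for some $r>0$.
\end{lemma}

\begin{proof}
Choose $i$ such that the support of the $i$-th direct image contains the component. Consider the sheaves
\[
\Pi^*R^i\Pi_*(F\otimes\calp_U)\otimes\calp_U^{-1}.
\]
A local isomorphism $\calp_U\cong\calp_{U'}$ induces an isomorphism between them. Multiplying it by a unit from $X\times\hat T$ does not change the induced map, since the unit acts on the two factors by inverse scalars. So these sheaves glue to a coherent sheaf on $M\times\hat T$. Its pullback $\mathcal G$ to $M_W$ has, locally over $W$, the form $\pi^*G\otimes(t,f)^*\calp^{-1}$, where $G$ is coherent of some rank $r>0$. The sheaf $(\bigwedge^r\mathcal G)^*$ is reflexive of rank one, hence a line bundle. Its spectral map is $rf$.
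\end{proof}

\begin{lemma}\label{finite}
Let $S=T_X$, and let $\rho:\hat T\to\hat S$ be the restriction map. Then $\rho(\Sigma_x)$ is finite for general $x$.
\end{lemma}

\begin{proof}
It suffices to treat one component of $\Sigma$ which dominates $X$ with relative dimension $d>0$. Let $W,p,f$ be as in Lemma \ref{det}. For general $x$, the fiber $W_x$ is a compact manifold of pure dimension $d$, and $f$ is generically an immersion on each of its components. Fix a K\"ahler form $\eta$ on $\hat T$ and put
\[
b(v,w)=\int_{W_x}f^*(a_v\wedge a_w\wedge\eta^{d-1}).
\]
By Lemmas \ref{det} and \ref{relation}, the relation \eqref{rel} holds on $W$. Multiply it by $f^*(a_w\wedge\eta^{d-1})$ and apply the Gysin map $p_*$. We obtain $\sum_j b(\lambda_j,w)\,c_j=0$ in $H^2(X,\R)$. Thus $b(v,w)=0$ for all $w\in V$ and all $v$ in the image of $c$.

Taking $w=Iv$, we see that $f^*a_v$ vanishes on $W_x$ for these $v$. By Remark \ref{kernel} and the definition of $T_X$, it vanishes for all $v\in\Lie S$. The forms $a_v$ with $v\in\Lie S$ are exactly the pullbacks of the invariant 1-forms on $\hat S$. So $\rho\circ f$ is locally constant on $W_x$.
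\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaves}]
Pulling back to $\tilde Y$, we may assume that $Y=X$. Take a general $x$. By \eqref{bc}, the complex $\Phi(F_x)$ is supported on $\Sigma_x$. For $t\in S=T_X$, the line bundle $\calp|_{\{-t\}\times\hat T}$ is pulled back from $\hat S$. By Lemma \ref{finite}, it is trivial on an open neighbourhood of $\Sigma_x$. A complex is the derived direct image of its restriction to any open neighbourhood of its support. Hence $\Phi(t^*F_x)\cong\Phi(F_x)$, and so $t^*F_x\cong F_x$.
\end{proof}

\subsection{Descent of simple sheaves}\label{sec:crit}

We prove Theorem \ref{criterion}. The implication (b)$\Rightarrow$(c) holds because stable sheaves are simple. Call an open subset of $X$ {\bf big} if its complement is analytic of codimension at least two.

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
For each $\xi\in\hat T$, fix a line bundle $L_\xi$ on $M$ with constant spectral map $\xi$. Let $F\ne0$ be a reflexive sheaf on $M$.

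\step1 By Corollary \ref{fin}, $F_x$ is homogeneous for $x$ in a big open set. Over this set, the locus where $F$ is not locally free is a union of fibers. That locus has codimension at least two in $M$. So there is a big open set $X^0$ over which $F$ is locally free and homogeneous on each fiber.

\step2 Since $T_X=T$, Lemma \ref{finite} shows that each component of $\Sigma$ dominating $X$ is generically finite over $X$. By Lemma \ref{det} and (a), it is the product of $X$ with a point. By \eqref{bc}, the line bundles $\xi$ occurring in $F_x$ for general $x$ belong to a fixed finite set. By semicontinuity, one of them satisfies $H^0(F_x\otimes\xi^{-1})\neq0$ for general $x$. Then $E=\pi_*(F\otimes L_\xi^{-1})$ has positive rank.

We claim that the map $\phi:\pi^*E\otimes L_\xi\to F$ is the inclusion of a subbundle over a big open set. Locally on $X^0$, the cohomology of $F\otimes L_\xi^{-1}$ along the fibers is computed by a complex $K^0\to K^1\to\cdots$ of free sheaves of finite rank, compatibly with base change. The quotient $K^0/E\subset K^1$ is torsion-free, hence locally free outside codimension two. At points $x$ where it is locally free, so is $E$, and the fiber of $E$ at $x$ injects into $H^0(F_x\otimes\xi^{-1})$. Nonzero sections of a homogeneous bundle have no zeros, so $\phi$ is the inclusion of a subbundle along $M_x$. It remains to remove from $X^0$ the singular set of $E$ and the image of the singular set of $\operatorname{coker}\phi$. These are analytic in $X$, and we have just seen that they have codimension at least two.

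\step3 Apply the same argument to $(\operatorname{coker}\phi)^{**}$, and continue by induction on the rank. Over a big open set $X^0$, we obtain a filtration by subbundles $0=F_0\subset\dots\subset F_s=F$ with
\[
F_i/F_{i-1}=\pi^*E_i\otimes L_{\xi_i},\qquad
E_i=\pi_*\big((F/F_{i-1})\otimes L_{\xi_i}^{-1}\big)\ne0 .
\]
Now assume that $F$ is simple. By reflexivity, it remains simple on $\pi^{-1}(X^0)$. For $\xi\neq\xi'$, all direct images of $L_\xi\otimes L_{\xi'}^{-1}$ vanish. So on $\pi^{-1}(X^0)$ all Ext groups between graded pieces with different $\xi_i$ vanish, and $F$ splits there according to the values of $\xi_i$. Hence all the $\xi_i$ coincide. After twisting $F$, we may assume that $L_{\xi_i}=\calo$ for all $i$.

\step4 Suppose that $s>1$. Over $X^0$, for $1\le i<s$, we have
\[
E_i\subset\pi_*(F_{i+1}/F_{i-1})\subset\pi_*(F/F_{i-1})=E_i .
\]
So the connecting map
\[
E_{i+1}\longrightarrow R^1\pi_*\pi^*E_i=E_i\otimes H^1(T,\calo)
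\]
is injective. Here we use that $R^1\pi_*\calo$ is trivial, since translations act trivially on $H^1(T,\calo)$. Composing these maps, we embed $E_s$ into a direct sum of copies of $E_1$. In particular, there is a nonzero map $E_s\to E_1$. Then $F\to\pi^*E_s\to\pi^*E_1\to F$ is a nonzero nilpotent endomorphism, a contradiction.

Thus $s=1$. The reflexive sheaves $F$ and $\pi^*(E_1^{**})$ agree outside codimension two, so they are isomorphic.
\end{proof}

For the remaining implications, $X$ is projective.

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
By induction on the rank, it suffices to find a subsheaf of rank one in any torsion-free $F\ne0$. Let $F'\subset F$ be a nonzero subsheaf of minimal rank. Its double dual has no nonzero subsheaves of smaller rank, so it is stable. By (c), it has the form $\pi^*E\otimes L$. Since $X$ is projective, $E$ has a subsheaf of rank one. Hence $F'$ has rank one.
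\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(a)]
Let $p:Y\to X$ be surjective and generically finite, with $Y$ projective. We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $g:Y\to\hat T$ is holomorphic and $mg\in\Sp(Y)$ for some $m>0$, then $g=g'\circ p$ with $g'\in\Sp(X)$.
\end{itemize}
The class $\beta(g)$ is killed by $m$. So it comes from cohomology with coefficients in the $m$-th roots of unity, and therefore from a torsion class in $H^2_{\text{\'et}}(Y,\mathbb G_m)$. By Gabber's theorem \cite[Theorem 4.2.1]{CS}, such a class on a projective variety is represented by an Azumaya algebra. Equivalently, it is the twist of a twisted vector bundle of some rank $r>0$. Take such a bundle with twist $-\beta(g)$, pull it back to $M_Y$, and tensor it with the local line bundles $(t,g)^*\calp$. The twists cancel, and we get a vector bundle $G$ on $M_Y$ with $G_y\cong g(y)^{\oplus r}$.

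Its direct image $F$ on $M$ is torsion-free. For general $x$, it is locally free along $M_x$, with $F_x\cong\bigoplus_{p(y)=x}g(y)^{\oplus r}$. By (d), there is a line bundle $L$ with a nonzero map $L\to F^{**}$. By Theorem \ref{sheaves}, $L$ is homogeneous on the general fiber, so it has a spectral map $g'$. For general $x$, the map $L_x\to F_x$ is nonzero, whence $g'(x)=g(y)$ for some $y\in p^{-1}(x)$. The analytic set $\{g=g'\circ p\}\subset Y$ thus dominates $X$, and must be all of $Y$. This proves $(*)$.

Apply $(*)$ to $Y=X$ and to the constant maps of finite order. By Lemma \ref{const}, $M$ is of type $(1,1)$ and all constants lie in $\Sp(X)$. They therefore lie in every $\Sp(Y)$.

Finally, let $Y$ be as in (a) and let $f\in\Sp(Y)$. Since $Y$ is Moishezon, we may replace it by a projective modification. For $m>0$, let $Y_m$ be a connected component of the unramified covering $\{(y,\xi): m\xi=f(y)\}$ of $Y$. Applying $(*)$ to the projection $Y_m\to\hat T$, we find that $f=m\,g'\circ p$ for some $g'$. So the map induced by $f$ on integral first cohomology is divisible by every $m$. It is therefore zero, and $f$ is constant.
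\end{proof}

\section{Relative Gauss maps}\label{sec:gauss}

It remains to prove Theorem \ref{main}.

Suppose first that $M_{\tilde Y}/S$ has finite order $m$. Its quotient by the $m$-torsion subgroup of $T/S$ has a section. Take a component of the preimage of this section, and let $Z_0$ be its image in $M/S$. Then $Z_0$ is irreducible and maps onto $Y$ with finite general fiber, so its stabilizer in $T/S$ is finite. The preimage of $Z_0$ in $M$ is the required subvariety.

Conversely, let $Z$ be given. Divide by $S$, pull back to $\tilde Y$, and take the proper preimage of $Z/S$. This reduces the theorem to the following statement.

\begin{proposition}
If $M$ contains an irreducible subvariety $Z$ with finite stabilizer and $\pi(Z)=X$, then $M$ is torsion.
\end{proposition}

\begin{proof}
Put $d=\dim Z-n$. Let $Z^0\subset Z$ be the dense Zariski open set where $Z$ is smooth and $\pi|_Z$ is a submersion.

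\step1 For each subtorus $S'\neq0$, the set $\bigcap_{s\in S'}(Z+s)$ is a proper analytic subset of $Z$. There are countably many subtori, so we can choose $z_0\in Z^0$ outside all these sets. Let $Z'$ be the unique component through $z_0$ of the fiber of $Z$ over $\pi(z_0)$. No orbit $z_0+S'$ lies in $Z$, so $Z'$ has finite stabilizer.

\step2 Let $R_N=\calo_{T,0}/\mathfrak m^{N+1}$. The preimage of $Z$ under the action map $Z\times\operatorname{Spec}R_N\to M$ defines a coherent quotient of $\calo_Z\otimes R_N$. Its fiber at $z$ is the ring of $N$-jets at $0$ of the space $\{t\in T: z+t\in Z\}$. On $Z^0$, this quotient is locally free of rank $\binom{N+d}{d}$. It therefore defines a meromorphic map $\gamma_N$ from $Z$ to a Grassmannian of quotients of $R_N$, holomorphic on $Z^0$.

Suppose that $z\in Z'\cap Z^0$ satisfies $\gamma_N(z)=\gamma_N(z_0)$ for all $N$. Then translation by $z-z_0$ takes the germ of $Z'$ at $z_0$ to its germ at $z$. Since $Z'$ is irreducible, this translation preserves $Z'$. By Step 1, there are only finitely many such $z$. The sets $\{\gamma_N=\gamma_N(z_0)\}$ form a decreasing sequence of analytic subsets of $Z'\cap Z^0$, and such a sequence is locally stationary. So for some $N$, the point $z_0$ is isolated in its fiber of $\gamma_N|_{Z'}$.

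\step3 In the Pl\"ucker embedding, choose successively $d$ hyperplanes through $\gamma_N(z_0)$ whose common preimage in $Z'$ has $z_0$ as an isolated point. Intersect the graph of $\gamma_N$ with these hyperplanes, and take an irreducible component through the point over $z_0$. It is compact, it has dimension at least $n$, and it has a point which is isolated in its fiber over $X$. So it has dimension $n$ and maps onto $X$. Its image $Z_1\subset M$ is a multisection, of some degree $m>0$.

\step4 Addition in $T$ defines a holomorphic map from the $m$-fold fiber product of $M$ over $X$ to the bundle with class $m[M]$. Summing the $m$ points in a general fiber of $Z_1$, we obtain a meromorphic section of this bundle. A meromorphic map from a manifold to a complex torus is holomorphic \cite[\S9]{Ue}. Applying this in local trivializations, we see that the section is holomorphic. Hence $m[M]=0$.
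\end{proof}

\end{document}
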